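\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{step}{Step}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\rd}{\mathrm d}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dvol}{dvol}

\title{The Index of the Elliptic Yang--Mills Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E15, 53C07, 58J20, 47A53}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Janner and Swoboda that the linearized elliptic Yang--Mills flow over a closed surface is a Fredholm operator from $W^{1,p}$ to $L^p$, $1<p<\infty$, whose index is the difference of the Morse indices of the limiting Yang--Mills connections. Two linear homotopies turn the operator into the direct sum of an isomorphism and an ordinary differential operator on a finite-dimensional space, from which the index is read off. No spectral flow, genericity argument or decay estimate for flow lines is needed.
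\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Morse theory of the Yang--Mills functional
\[
\YM\colon\A(P)\to\R,\qquad\YM(A)=\frac12\int_\Sigma|F_A|^2\,\dvol_\Sigma,
\]
for a principal bundle $P$ over a closed surface $\Sigma$ goes back to Atiyah and Bott (cf.~\cite{AB}). A chain complex which counts its parabolic gradient flow lines was constructed by Swoboda (cf.~\cite{Swo}). Janner and Swoboda proposed in \cite{JS} to work instead with the functional
\[
\J(A,\omega)=\int_\Sigma\Big(\langle\ast F_A,\omega\rangle-\frac12|\omega|^2\Big)\dvol_\Sigma .
\]
Its critical points again correspond to Yang--Mills connections, and its gradient flow is elliptic. Its Hessian, however, has infinitely many eigenvalues of either sign. The grading of their complex and the dimensions of their moduli spaces therefore rest on a Fredholm theorem, \cite[Theorem 4]{JS}. It asserts that the linearized operator along a flow line from $A^-$ to $A^+$ is Fredholm for every Sobolev exponent $1<p<\infty$, with
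\[
\ind\D_{(A,\omega,\Psi)}=\ind H_{A^-,f}-\ind H_{A^+,f},
\]
where $H_{A,f}$ is the perturbed Yang--Mills Hessian.

The proof in \cite{JS}, the only one known to us, begins with $p=2$. It expresses the index as a spectral flow by the theorem of Robbin and Salamon (cf.~\cite{RS}), and perturbs the functional to make all crossings regular. It then introduces a family of operators of mixed order, compares the crossing signatures of the two families through a nonlinear eigenvalue problem, and deforms the limits of the second family. Other exponents are reached by means of exponential decay.

In this article we prove the theorem without following any eigenvalues along the flow line. Up to a compact error, the linearized operator is determined by its two limits. We move each limit along two line segments of invertible operators. The first segment brings it into the form
\[
\begin{pmatrix}K&T^*\\T&-1\end{pmatrix},
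\]
where $K+T^*T$ is the usual gauge-fixed Yang--Mills Hessian. The second, which is the main point, replaces $T$ by an operator that \emph{vanishes on the negative eigenspaces of both limiting Hessians}, and $K$ by a multiple of a reflection. Invertibility along this segment follows from a single quadratic identity. Afterwards the two limits differ only on a common finite-dimensional invariant subspace, and the index is that of an explicit ordinary differential operator.

Several ingredients are borrowed. The kernel computation for the first segment adapts one in the proof of \cite[Lemma 9]{JS}. Finding an index by deformation to a model is common in Floer theory (cf.~\cite{SZ,AS}), as is its interpretation as a relative dimension of negative eigenspaces (cf.~\cite{AM}). Our proof of the Fredholm property is a version of the standard one (cf.~\cite[\S2]{Sal} and \cite[Chapter 3]{Don}); we include it because the perturbations are nonlocal. The index formula itself is an analogue of the equality of Morse and Maslov indices in classical mechanics (cf.~\cite{Dui,Web}), which we do not use.

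The article is organized as follows. In \S\ref{sec:eq} we recall the equations and describe the Hessian at a critical point. In \S\ref{sec:fred} we state the theorem, derive it from two propositions, and prove these. Appendix \ref{app} contains the bounds on the perturbations. Apart from those bounds we need only elliptic theory on compact sets, the theorems of Sobolev and Rellich, and the stability of the Fredholm index. The results of \cite{JS} on compactness, decay and transversality are neither used nor reproved.

\section{Flow equations and critical points}\label{sec:eq}

Let $\Sigma$ be a closed oriented Riemannian surface, $G$ a compact Lie group with an invariant inner product on its Lie algebra, and $P\to\Sigma$ a principal $G$-bundle. We write $\Omega^k\coloneqq\Omega^k(\Sigma,\ad(P))$. From now on, norms and inner products without subscript are those of $L^2(\Sigma)$. For $A\in\A(P)$ put $r_A\coloneqq\ast d_A\colon\Omega^1\to\Omega^0$ and
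\[
T_A\colon\Omega^1\to\Omega^0\oplus\Omega^0,\qquad T_A\alpha\coloneqq(r_A\alpha,-d_A^*\alpha).
\]
Then $r_A^*=-{\ast d_A}$ and $r_Ad_A=[\ast F_A,\cdot\,]$, and $T_A^*T_A=\Delta_A$ is the Hodge Laplacian.

We fix a holonomy perturbation $h_f\colon\A(P)\times\Omega^0\to\R$ (cf.~Appendix \ref{app}). As in \cite{JS}, its $L^2$-gradient is written $(-X_f,Y_f)$, so that its Hessian is the symmetric operator $\nabla^2h_f=(-\rd X_f,\rd Y_f)$. The {\bf perturbed elliptic Yang--Mills flow} for a path $(A,\omega,\Psi)$ in $\A(P)\times\Omega^0\times\Omega^0$ reads
\begin{equation}\label{eq:flow}
\begin{cases}
0=\partial_sA-d_A\Psi-\ast d_A\omega-X_f(A,\omega),\\
0=\partial_s\omega+[\Psi,\omega]-\omega+\ast F_A+Y_f(A,\omega).
\end{cases}
\end{equation}

\begin{definition}\label{def:reg}\upshape
A critical point $(A,\omega)$ of $\J+h_f$ is {\bf regular} if
\begin{itemize}
\item[(i)] it is irreducible: the map $\ph\mapsto(d_A\ph,[\omega,\ph])$ is injective on $\Omega^0$;
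\item[(ii)] it is nondegenerate: the image of this map is the kernel of the Hessian of $\J+h_f$;
\item[(iii)] $Y_f$ and $\rd Y_f$ vanish at $(A,\omega)$.
\end{itemize}
\end{definition}

At such a point $\omega=\ast F_A$. By (iii) and symmetry, $\rd X_f(A,\omega)(\alpha,v)$ does not depend on $v$, and we denote it by $\rd X_f(A)\alpha$. The {\bf perturbed Yang--Mills Hessian} is the symmetric operator
\begin{equation}\label{eq:H}
H_{A,f}\coloneqq d_A^*d_A+K_A=r_A^*r_A+K_A,\qquad K_A\coloneqq\ast[\ast F_A,\cdot\,]-\rd X_f(A),
\end{equation}
on $\Omega^1$. Let $N_A\subseteq\Omega^1$ be the sum of its eigenspaces for negative eigenvalues. The {\bf Morse index} is $\ind H_{A,f}\coloneqq\dim N_A$.

\begin{rem}\upshape
Definition \ref{def:reg} records the standing assumptions on the limits in \cite[Theorem 4]{JS}. Conditions (i) and (ii) are what $a$-regularity of $h_f$ demands of the critical points below level $a$. Condition (iii) holds there because near these points $h_f$ is a function of $A$ alone. This is built into the critical point equation of \cite{JS} and is used in \cite[Proposition 5]{JS}. The term $\rd X_f(A)$ is printed with a plus sign in the statement of \cite[Theorem 4]{JS}. The sign in \eqref{eq:H} is the one which matches \eqref{eq:flow} and appears in the proof of \cite[Lemma 9]{JS}.
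\end{rem}

We say that an operator between sections of bundles over $\Sigma$ has {\bf order zero} if it is bounded on $L^q$ for all $1<q<\infty$ and on $W^{k,2}$ for all $k\geq0$. Examples are smooth bundle maps, operators with smooth integral kernel, and $\nabla^2h_f$ (cf.~Lemma \ref{lem:hol}).

\begin{lem}\label{lem:hess}
Let $(A,\omega)$ be a regular critical point. Then
\begin{equation}\label{eq:gauge}
\ker(d_A\colon\Omega^0\to\Omega^1)=0,\qquad\ker H_{A,f}=\im d_A,\qquad d_A^*H_{A,f}=0.
\end{equation}
The space $N_A$ has finite dimension, and the quadratic form
\[
q_0(\alpha)\coloneqq\langle K_A\alpha,\alpha\rangle+\|T_A\alpha\|^2
\]
on $\Omega^1$ is negative definite on $N_A$ and positive definite on $N_A^\perp$.
\end{lem}

\begin{proof}
We omit the subscripts $A$ and $f$. The Hessian of $\J+h_f$ sends $(\alpha,v)$ to $(K\alpha+r^*v,r\alpha-v)$. Its kernel thus consists of the pairs $(\alpha,r\alpha)$ with $H\alpha=0$. Since $[\omega,\ph]=rd\ph$, conditions (i) and (ii) are the first two identities in \eqref{eq:gauge}. The third is the adjoint of $Hd=0$.

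The form $q_0$ belongs to the operator $\Delta+K=H+dd^*$, which is self-adjoint and bounded below, with compact resolvent and smooth eigenvectors. Suppose that $(H+dd^*)\alpha=\lambda\alpha$ with $\lambda\leq0$. Applying $d^*$ gives $(d^*d-\lambda)d^*\alpha=0$. Hence $d^*\alpha=0$ and $H\alpha=\lambda\alpha$. If $\lambda=0$, then $\alpha\in\im d\cap\ker d^*=0$. Conversely, $H\alpha=\lambda\alpha$ with $\lambda<0$ implies $d^*\alpha=0$. So $H+dd^*$ is injective and has the same negative eigenspaces as $H$. The spectral theorem gives the remaining claims.
\end{proof}

\section{Fredholm theory}\label{sec:fred}

\subsection{Linearized operator}

Fix a reference connection $A_0\in\A(P)$. Let $\cL^p$ and $\cW^p$ be the spaces of triples $\xi=(\alpha,v,\psi)$ of class $L^p$, respectively $W^{1,p}$, on $\R\times\Sigma$. Here $\alpha(s)$ is a $1$-form and $v(s),\psi(s)$ are $0$-forms on $\Sigma$ with values in $\ad(P)$. The linearization of \eqref{eq:flow}, together with the gauge-fixing condition of \cite{JS}, is
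\[
\D_{(A,\omega,\Psi)}\coloneqq\partial_s+[\Psi,\cdot\,]+B_{(A,\omega)}\colon\cW^p\to\cL^p,
\]
where
\[
B_{(A,\omega)}\coloneqq
\begin{pmatrix}
\ast[\omega,\cdot\,]&r_A^*&-d_A\\
r_A&-1&-[\omega,\cdot\,]\\
-d_A^*&[\omega,\cdot\,]&0
\end{pmatrix}
+\big(\nabla^2h_f(A,\omega)\oplus0\big).
\]
We shall compare $B_{(A,\omega)}$ with operators of the form
\[
B(K,T)\coloneqq\begin{pmatrix}K&T^*\\T&-1\end{pmatrix},
\]
the blocks referring to the components $\alpha$ and $w=(v,\psi)$. The operator $B(0,T_{A_0})$ is symmetric. It is also elliptic, because $T_{A_0}$ acts between bundles of equal rank and $T_{A_0}^*T_{A_0}=\Delta_{A_0}$. Consequently $\partial_s+B(0,T_{A_0})$ is elliptic on $\R\times\Sigma$.

An operator $B$ is called {\bf admissible} if $B-B(0,T_{A_0})$ is symmetric and of order zero. The admissible operators form an affine space which contains every $B_{(A,\omega)}$. Each of them is self-adjoint on $L^2(\Sigma)$ with domain $W^{1,2}(\Sigma)$, and has compact resolvent and smooth eigenvectors. It is thus invertible as soon as it is injective on smooth forms. For admissible $B^-$ and $B^+$ we set
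\[
\D(B^-,B^+)\colon\cW^p\to\cL^p,\qquad
\D(B^-,B^+)\xi\coloneqq
\begin{cases}
\partial_s\xi+B^-\xi&\text{for }s<0,\\
\partial_s\xi+B^+\xi&\text{for }s>0.
\end{cases}
\]

\begin{rem}\label{rem:compact}\upshape
Let $M(s)$, $s\in\R$, be a bounded and piecewise norm continuous family of operators on $L^p(\Sigma)$ whose norm tends to $0$ as $|s|\to\infty$. Then $\xi\mapsto M\xi$ is compact from $\cW^p$ to $\cL^p$. Indeed, it is the norm limit of its truncations to $|s|\leq n$, and these are compact by Rellich's theorem.
\end{rem}

\subsection{Fredholm theorem}

The following statement contains \cite[Theorem 4]{JS}. The path need not solve \eqref{eq:flow}, and uniform convergence is enough.

\begin{thm}\label{thm:main}
Let $(A^\pm,\omega^\pm)$ be regular critical points of $\J+h_f$, and let $(A,\omega,\Psi)$ be a smooth path which tends to $(A^\pm,\omega^\pm,0)$ in $C^0(\Sigma)$ as $s\to\pm\infty$. Then $\D_{(A,\omega,\Psi)}\colon\cW^p\to\cL^p$ is Fredholm for each $1<p<\infty$, and
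\[
\ind\D_{(A,\omega,\Psi)}=\ind H_{A^-,f}-\ind H_{A^+,f}.
\]
\end{thm}

\begin{proof}
Write $B^\pm\coloneqq B_{(A^\pm,\omega^\pm)}$ and $N^\pm\coloneqq N_{A^\pm}$. Let $R^\pm$ be the reflection which equals $-1$ on $N^\pm$ and $1$ on $(N^\pm)^\perp$. Let $\Pi$ be the $L^2$-orthogonal projection onto the finite-dimensional space $V\coloneqq N^-+N^+\subseteq\Omega^1$, and define
\[
\tilde T\coloneqq T_{A_0}(1-\Pi),\qquad\tilde B^\pm\coloneqq B(cR^\pm,\tilde T).
\]
Each difference $\tilde T-T_{A^\pm}$ is a smooth bundle map plus an operator with smooth integral kernel. We choose $c>\max_\pm\|\tilde T-T_{A^\pm}\|^2$.

\setcounter{step}{0}
\begin{step}
The operators $\D_{(A,\omega,\Psi)}$ and $\D(\tilde B^-,\tilde B^+)$ are Fredholm and have the same index.
\end{step}

By Proposition \ref{prop:deform} below, $B^\pm$ is joined to $\tilde B^\pm$ by a piecewise linear path of invertible admissible operators. By Proposition \ref{prop:fred} below, these two paths yield a norm continuous path of Fredholm operators from $\D(B^-,B^+)$ to $\D(\tilde B^-,\tilde B^+)$. The difference $\D_{(A,\omega,\Psi)}-\D(B^-,B^+)$ is compact by Lemma \ref{lem:hol} and Remark \ref{rem:compact}.

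\begin{step}
The index of $\D(\tilde B^-,\tilde B^+)$ is $\dim N^--\dim N^+$.
\end{step}

We have $\tilde T\Pi=0$, $\Pi\tilde T^*=0$ and $R^\pm\Pi=\Pi R^\pm$. Hence the projection $(\alpha,w)\mapsto(\Pi\alpha,0)$, which is bounded on $\cW^p$ and on $\cL^p$, commutes with both $\tilde B^\pm$. It splits $\D(\tilde B^-,\tilde B^+)$ into two summands. On its kernel $R^-=R^+=1$, so there $\D(\tilde B^-,\tilde B^+)$ agrees with the corresponding summand of $\partial_s+\tilde B^+$. This is an isomorphism by Proposition \ref{prop:fred}. The other summand is
\[
W^{1,p}(\R,V)\to L^p(\R,V),\qquad u\mapsto\dot u+cR^\pm u\quad\text{for }\pm s>0.
\]
Its kernel consists of those functions $u(s)=e^{-csR^\pm}u(0)$ which decay at both ends, that is, for which $u(0)\in N^-\cap(N^+)^\perp$. The annihilator of its range consists of the decaying solutions of $-\dot u+cR^\pm u=0$, for which the condition is $u(0)\in N^+\cap(N^-)^\perp$. These two spaces are the kernel and the cokernel of the orthogonal projection $N^-\to N^+$. The difference of their dimensions is therefore $\dim N^--\dim N^+$.
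\end{proof}

\subsection{Deformation of the limiting operators}

\begin{prop}\label{prop:deform}
Let $(A,\omega)$ be a regular critical point, and let $R$ equal $-1$ on $N_A$ and $1$ on $N_A^\perp$. Suppose that $\tilde T=T_A+M$ vanishes on $N_A$, where $M$ and $M^*$ have order zero, and let $c>\|M\|^2$. Then the line segments from $B_{(A,\omega)}$ to $B(K_A,T_A)$ and from $B(K_A,T_A)$ to $B(cR,\tilde T)$ consist of invertible admissible operators.
\end{prop}

\begin{proof}
The three vertices are admissible, so it suffices to prove injectivity on smooth forms. We again omit the subscripts $A$ and $f$.

The first segment consists of the operators
\[
\begin{pmatrix}
K&r^*&-d\\
r&-1&-\sigma[\omega,\cdot\,]\\
-d^*&\sigma[\omega,\cdot\,]&\sigma-1
\end{pmatrix},\qquad0\leq\sigma\leq1.
\]
Let $(\alpha,v,\psi)$ lie in the kernel. As $[\omega,\psi]=rd\psi$, the second row gives $v=r\alpha-\sigma rd\psi$, and the first becomes $H\alpha=d\psi+\sigma r^*rd\psi$. We pair this with $d\psi$ and obtain from \eqref{eq:gauge} that
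\[
0=\|d\psi\|^2+\sigma\|rd\psi\|^2.
\]
Thus $\psi=0$ and $H\alpha=0$, whence $\alpha=d\ph$ and $v=[\omega,\ph]$ for some $\ph\in\Omega^0$. Pairing the third row with $\ph$ now gives $\|d\ph\|^2+\sigma\|[\omega,\ph]\|^2=0$. So $\ph$, $\alpha$ and $v$ vanish as well.

The second segment consists of the operators $B(K_\tau,T_\tau)$, $0\leq\tau\leq1$, where
\[
K_\tau\coloneqq(1-\tau)K+\tau cR,\qquad T_\tau\coloneqq(1-\tau)T+\tau\tilde T.
\]
Put $q_\tau(\alpha)\coloneqq\langle K_\tau\alpha,\alpha\rangle+\|T_\tau\alpha\|^2$. From the identity
\[
\|(1-\tau)x+\tau y\|^2=(1-\tau)\|x\|^2+\tau\|y\|^2-\tau(1-\tau)\|x-y\|^2
\]
we get
\[
q_\tau(\alpha)=(1-\tau)q_0(\alpha)+\tau\Big(c\langle R\alpha,\alpha\rangle+\|\tilde T\alpha\|^2-(1-\tau)\|M\alpha\|^2\Big).
\]
On $N$ the large bracket is at most $-c\|\alpha\|^2$, because $\tilde T$ vanishes there. On $N^\perp$ it is at least $(c-\|M\|^2)\|\alpha\|^2$. With Lemma \ref{lem:hess} it follows that $q_\tau$ is negative definite on $N$ and positive definite on $N^\perp$.

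If $B(K_\tau,T_\tau)(\alpha,w)=0$, then $w=T_\tau\alpha$ and $(K_\tau+T_\tau^*T_\tau)\alpha=0$. Write $\alpha=\alpha_-+\alpha_+$ with $\alpha_-\in N$ and $\alpha_+\in N^\perp$, and pair the last equation with $\alpha_+-\alpha_-$. The mixed terms cancel, leaving $q_\tau(\alpha_+)-q_\tau(\alpha_-)=0$. Hence $\alpha_+=\alpha_-=0$ and $w=0$.
\end{proof}

\begin{rem}\upshape
The purpose of the entry $\sigma-1$ is to let us eliminate $\psi$ along with $v$. Eliminating $v$ alone leads, as in \cite[Lemma 9]{JS}, to the operator $(\alpha,\psi)\mapsto(H\alpha-d\psi,-d^*\alpha)$. Whenever $d^*d\ph=\mu^2\ph$, it has the eigenvector $(d\ph,\mu\ph)$ with eigenvalue $-\mu$. It thus has infinitely many negative eigenvalues, and the count made there has to be understood in a relative sense. No such issue arises for $H+dd^*$.
\end{rem}

\subsection{Fredholm property}

\begin{prop}\label{prop:fred}
Let $1<p<\infty$, and let $B$, $B^-$, $B^+$ be admissible and invertible. Then $\partial_s+B\colon\cW^p\to\cL^p$ is an isomorphism, and $\D(B^-,B^+)$ is Fredholm.
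\end{prop}

\begin{proof}
Let $(e_j)$ be an orthonormal basis with $Be_j=\lambda_je_j$, and set $\lambda\coloneqq\min_j|\lambda_j|>0$. The span of the $e_j$ is dense in the domain $W^{1,2}(\Sigma)$, and hence in $L^p(\Sigma)$ by Sobolev embedding. The operator $\partial_s+\lambda_j\colon W^{1,p}(\R)\to L^p(\R)$ is inverted by convolution with a function of modulus at most $e^{-\lambda|s|}$. The range of $\partial_s+B$ therefore contains all finite sums $\sum u_je_j$ with $u_j\in L^p(\R)$, and so is dense.

Let $\xi\in\cW^p$ and $\eta\coloneqq(\partial_s+B)\xi$. Sum the interior $L^p$ estimate for the elliptic operator $\partial_s+B(0,T_{A_0})$ over the cylinders $[n,n+1]\times\Sigma$. As $B-B(0,T_{A_0})$ is bounded on $L^p(\Sigma)$, the result is
\begin{equation}\label{eq:CZ}
\|\xi\|_{\cW^p}\leq C\big(\|\eta\|_{\cL^p}+\|\xi\|_{\cL^p}\big).
\end{equation}
The first claim follows once we remove the last term.

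Suppose that $p\geq2$. The convolution formula for the coefficients $\langle\xi,e_j\rangle$ and Minkowski's inequality in $\ell^2$ give
\[
\|\xi(s)\|\leq\int_\R e^{-\lambda|s-t|}\|\eta(t)\|\,dt.
\]
So $\|\xi\|_{L^p(\R,L^2(\Sigma))}\leq C\|\eta\|_{\cL^p}$ by Young's inequality. Because the inclusion $W^{1,p}(\Sigma)\subseteq L^p(\Sigma)$ is compact, we also have
\[
\|\xi\|_{\cL^p}\leq\eps\|\xi\|_{\cW^p}+C_\eps\|\xi\|_{L^p(\R,L^2(\Sigma))}
\]
for every $\eps>0$. For small $\eps$ this removes the last term of \eqref{eq:CZ}.

Suppose that $p<2$, and let $p'>2$ be the dual exponent. By the previous case and the reflection $s\mapsto-s$, every $\zeta\in\cL^{p'}$ equals $(-\partial_s+B)\chi$ for some $\chi$ with $\|\chi\|_{\cW^{p'}}\leq C\|\zeta\|_{\cL^{p'}}$. Then
\[
\int_\R\langle\xi,\zeta\rangle\,ds=\int_\R\langle\eta,\chi\rangle\,ds\leq C\|\eta\|_{\cL^p}\|\zeta\|_{\cL^{p'}}.
\]
Hence $\|\xi\|_{\cL^p}\leq C\|\eta\|_{\cL^p}$, as required.

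For the second claim let $\D\coloneqq\D(B^-,B^+)$ and $\D_\pm\coloneqq\partial_s+B^\pm$. Choose smooth functions $\beta_\pm$ of $s$ with $\beta_-+\beta_+=1$ and $\beta_\pm(s)=1$ for $\pm s\geq1$. The operators $\D\beta_\pm-\beta_\pm\D_\pm$ and $\beta_\pm\D-\D_\pm\beta_\pm$ are given by families as in Remark \ref{rem:compact}, supported in $[-1,1]$, and so are compact. Modulo compact operators, $\sum_\pm\beta_\pm\D_\pm^{-1}$ is thus a right inverse of $\D$ and $\sum_\pm\D_\pm^{-1}\beta_\pm$ is a left inverse.
\end{proof}

\appendix

\section{Bounds for holonomy perturbations}\label{app}

The perturbations used in \cite{JS} are those of \cite[Appendix D]{SW}, evaluated on the connection $A+\omega\,dt$ over $\Sigma\times S^1$. They have the form
\[
h_f(A,\omega)=\int_{\mathbb D}f\big(z,\rho_1(z),\dots,\rho_m(z)\big)\,dz.
\]
Here $\mathbb D$ is the closed unit disk, $\gamma_i\colon S^1\times\mathbb D\to\Sigma\times S^1$ are embeddings, $\rho_i(z)$ is the holonomy of $A+\omega\,dt$ around $\gamma_i(\cdot,z)$, and $f\colon\mathbb D\times G^m\to\R$ is smooth and invariant under simultaneous conjugation.

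\begin{lem}\label{lem:hol}
The Hessian $\nabla^2h_f(A,\omega)$ has order zero. As an operator on $L^q(\Sigma)$, $1<q<\infty$, it is Lipschitz continuous in $(A,\omega)$ with respect to the $C^0$ norm.
\end{lem}

\begin{proof}
At a smooth connection on the three-manifold, the linearized gradient of a holonomy perturbation is bounded on every $W^{k,2}$ (cf.~\cite[Proposition D.1]{SW}; the choice $G=\mathrm{SU}(2)$ made there plays no role in this estimate). Our Hessian is obtained from it by pulling back from $\Sigma$ and integrating over $S^1$, so it has the same property. We have used this bound only to know that eigenvectors are smooth.

For $\xi=(\alpha,v)$, regarded as the form $\alpha+v\,dt$, put
\[
\ell_\xi(z)\coloneqq\sum_i\int_{S^1}|\xi(\gamma_i(\theta,z))|\,d\theta.
\]
Each $\gamma_i$ is a diffeomorphism onto its image, so $\|\ell_\xi\|_{L^q(\mathbb D)}\leq C\|\xi\|_{L^q(\Sigma)}$ for $1\leq q\leq\infty$. View $G$ as a group of unitary matrices. The $j$-th derivative of a holonomy in the directions $\xi_1,\dots,\xi_j$ is a sum of $j!$ iterated integrals along the loop. Their integrands are products of values of $\xi_1,\dots,\xi_j$ with parallel transports, which have norm one. By the chain rule,
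\[
|\rd^jh_f(A,\omega)(\xi_1,\dots,\xi_j)|\leq C_j\int_{\mathbb D}\ell_{\xi_1}\cdots\ell_{\xi_j}\,dz,
\]
with $C_j$ independent of $(A,\omega)$. H\"older's inequality with exponents $(q,q')$ for $j=2$ gives the bound on $L^q$. With exponents $(q,q',\infty)$ for $j=3$ it gives Lipschitz continuity.
\end{proof}

\end{document}
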